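# Bernstein–von Mises theorems and graph selection for arbitrary Gaussian graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the posterior of a precision matrix on an arbitrary graph with degrees $d_1,\dots,d_p$. Its total variation distance from the Bernstein–von Mises Gaussian has exact order $\min\{1,(\sum_i(d_i+1)^2/n)^{1/2}\}$. Beyond this threshold, simultaneous credible intervals remain valid under a stability condition. The condition holds automatically on lattices, where $\log p=o(n^{1/5})$ suffices. We also prove strong graph selection consistency for the hierarchical $G$-Wishart prior without decomposability. Both $p$ and the number of true edges may far exceed $n$, and the required signal strength has the optimal order. The proof compares the intractable normalizing constants directly, with an error that scales with the number of wrong edges.

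## 1. Introduction

### 1.1 Setting

Let $Y_1,\dots,Y_n$ be i.i.d. $N_p(0,\Sigma)$, and put $\Omega=\Sigma^{-1}$ and $S=n^{-1}\sum_iY_iY_i^\top$. For a graph $G=([p],E)$, let $M_G$ be the space of symmetric matrices whose off-diagonal entries vanish outside $E$. Let $P_G$ be its cone of positive definite elements. Integrals use Lebesgue measure on the free entries. Write
$$m=p+|E|,\qquad d=1+\max_i d_i,\qquad \mathcal D=\sum_{i=1}^p(d_i+1)^2,\qquad \ell=\log(np).$$
The operator, Frobenius, Schatten and entrywise maximum norms are $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_q$ and $\|\cdot\|_{\max}$. The inner product is $\langle A,B\rangle=\operatorname{tr}(AB)$.

Fix $\kappa\ge1$. **Throughout, $\Omega\in P_G$ has eigenvalues in $[1/\kappa,\kappa]$.** Everything except $\kappa$ may depend on $n$. Constants $c,C>0$ depend only on $\kappa$, and $n$ is assumed large in terms of $\kappa$.

The $G$-Wishart prior has density proportional to $\det(K)^{b/2}e^{-\langle\Psi,K\rangle/2}$ on $P_G$. We assume $|b|\le\kappa$ and $0\preceq\Psi\preceq\kappa I$, and allow improper priors. Put $N=n+b$ and $\bar S=(nS+\Psi)/N$. The posterior $\Pi_G$ has density proportional to
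$$g(K)=\det(K)^{N/2}e^{-N\langle\bar S,K\rangle/2}\,\mathbf 1\{K\succ0\},\qquad K\in M_G.$$
Its mode is $\hat K$. The maximum likelihood estimator $\hat\Omega$ is the mode for $b=0$, $\Psi=0$. Let $\gamma(K_0,N)$ be the Gaussian law on $M_G$ with density proportional to
$$\exp\Big\{-\tfrac N4\operatorname{tr}\big[(K_0^{-1}(K-K_0))^2\big]\Big\}.$$
Its precision is the Fisher information of $N$ observations at $K_0$.

### 1.2 Previous results

**Gaussian approximation.** Sarkar, Khare, Ghosh and Wand [1] proved Bernstein–von Mises (BvM) theorems in total variation for complete and decomposable graphs. General Laplace approximation bounds [2, 3] lead to the condition $m^2=o(n)$. The table lists the quantity that must be $o(n)$.

| Graph | [1] | [2, 3] | Theorem 1 (necessary and sufficient) |
|---|---|---|---|
| Complete | $p^5$ | $p^4$ | $p^3$ |
| Bounded degree | $p^2\log^3p$, if decomposable | $p^2$ | $p$ |
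| Star | $p^3\log^3p$ | $p^2$ | $p^2$ |
| Arbitrary | not covered | $m^2$ | $\mathcal D$ |

For the complete graph with a conjugate prior, the threshold $p^3$ is essentially the known Wishart–GOE transition [4, 5].

**Contraction.** Operator-norm results for $G$-Wishart posteriors with $p\gg n$ assume decomposability [1, 6, 7]. The Frobenius-norm theory for general graphs in [8] needs $m\log p=o(n)$.

**Graph selection.** The $G$-Wishart prior is widely used over general graphs [9], but the existing selection theory concerns decomposable graphs, whose normalizing constants are explicit.

- Niu, Pati and Mallick [10] treat priors on decomposable graphs with $p=O(n^\alpha)$, $\alpha<1/3$.
- Lee and Cao [7] allow $p\gg n$. Their graphs are decomposable and have at most $R\lesssim(n/\ell)^{1/3}$ edges in total, and the relevant partial correlations must be at least of order $(R^3\ell/n)^{1/2}$.
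- Liu and Martin [11] use a prior on all graphs, but assume a decomposable truth and $p<n$. They leave selection consistency open.

Selection results for pseudo-likelihoods, such as [12], concern a different posterior. To our knowledge, high-dimensional selection consistency of the $G$-Wishart posterior was not known for non-decomposable graphs.

### 1.3 New results

We set a distance equal to $1$ if either law is undefined.

**Theorem 1 (sharp BvM theorem).** For every graph $G$, the following hold with probability at least $1-2e^{-cn}$.

(a) For the $G$-Wishart prior,
$$c\min\{1,\sqrt{\mathcal D/n}\}\le \mathrm{TV}\big(\Pi_G,\gamma(\hat K,N)\big)\le C\sqrt{\mathcal D/n}.$$

(b) Let the prior density be proportional to $\det(K)^{b/2}e^{-U(K)}$, where $U$ is $L_U$-Lipschitz on $P_G$ in Frobenius norm. Then the posterior is within $C(\sqrt{\mathcal D}+L_U)/\sqrt n$ of $\gamma(\hat\Omega,n)$ in total variation.

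(c) If $G$ is complete, the bound in (b) also holds between the posterior of the covariance $K^{-1}$ and $\gamma(S,n)$.

The flat prior in (a) shows that the dependence on $\mathcal D$ in (b) is optimal. The inverse Wishart, Huang–Wand and matrix-$F$ priors discussed in [1] have $L_U=O(p^{3/2})$ when their scale parameters are bounded and their degrees of freedom are $O(p)$. For them $p^3=o(n)$ suffices.

To go beyond this threshold, let $P$ be the orthogonal projection onto $\mathcal L=\Sigma^{1/2}M_G\Sigma^{1/2}$, and define
$$\Lambda=\sup_{A=A^\top,\ \|A\|\le1}\|PA\|,\qquad \Theta=\min\{\sqrt{\mathcal D}+\ell,\ \Lambda d\,\ell\}.$$
Since $PI=I$, we have $\Lambda\ge1$ and $\Theta\ge\ell$. Our main condition is
$$\Theta^2=o(n\ell).\tag{H}$$
It holds whenever $\mathcal D=o(n)$, and whenever $\Lambda^2d^2\ell=o(n)$.

Section 7 shows that $\Lambda d=O(1)$ in each of the following cases:

- graphs of polynomial growth, including all subgraphs of a fixed-dimensional lattice;
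- decomposable graphs of bounded degree;
- bounded-degree models in which the constant $\kappa_\Gamma$ of [13] is bounded.

In these cases (H) says only that $\log p=o(n)$.

**Theorem 2 (inference beyond the threshold).** Consider the $G$-Wishart posterior on any graph.

(a) Under (H), for every $t_n\to\infty$,
$$\Pi_G\Big(\|K-\Omega\|\le t_n\sqrt{d\ell/n},\ \ \|K-\Omega\|_{\max}\le t_n\sqrt{\ell/n}\Big)\to1$$
in probability.

(b) Suppose $\Theta^2\ell^3=o(n)$. Let $\mathsf Z$ be the centered Gaussian on $M_G$ with density proportional to $e^{-\operatorname{tr}[(\Sigma\mathsf Z)^2]/4}$. With suprema over all rectangles $R$ in the $m$ free entries,
$$\sup_R\big|\Pi_G(\sqrt n(K-\hat K)\in R)-\mathbb P(\mathsf Z\in R)\big|\to0\quad\text{in probability},$$
$$\sup_R\big|\mathbb P(\sqrt n(\hat K-\Omega)\in R)-\mathbb P(\mathsf Z\in R)\big|\to0.$$
In particular, for $\alpha\in(0,1)$, let $\hat r$ be the posterior $(1-\alpha)$-quantile of $\|K-\hat K\|_{\max}$. Then $\mathbb P(\|\Omega-\hat K\|_{\max}\le\hat r)\to1-\alpha$.

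Now let the graph be unknown. Write $G_0$ for the support graph of $\Omega$, and $\beta$ for the minimum of $|\Omega_e|$ over its edges. Let $\rho(G)$ be the spectral radius of the adjacency matrix of $G$. We draw $G$ from a prior $\pi$ and then $K$ from the $G$-Wishart prior.

**Theorem 3 (graph selection without decomposability).** There are constants $c_*,C_*>0$, depending only on $\kappa$, with the following property. Suppose that $G_0$ satisfies (H), that $b\ge0$, and that $\Psi$ is diagonal with entries in $[1/\kappa,\kappa]$. Suppose also that:

1. $\pi(G_0)>0$, and $\pi$ is supported on graphs with $\rho(G)\le c_*\sqrt{n/\ell}$;
2. for some $a\ge C_*$ and $a'\ge0$, and all $G$,
$$\pi(G)/\pi(G_0)\le(np)^{-a|G\setminus G_0|+a'|G_0\setminus G|};$$
3. $\beta\ge C_*(1+a')\sqrt{\ell/n}$.

Then, with probability tending to one,
$$\Pi(G\ne G_0\mid Y)\le2n^{-3}.$$
Consequently Theorem 1(a), with probability tending to one, and Theorem 2, under its stated conditions, hold for the hierarchical posterior. The center and the Gaussian in Theorem 1(a) are computed on the most probable graph.

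The theorem covers the usual choice $b=1$, $\Psi=I$ with a truncated Erdős–Rényi prior of edge odds $(np)^{-a}$. Since $\rho(G)\le\min\{\max_id_i,\sqrt{2|E|}\}$, one may truncate either the degree or the number of edges. For $p\ge n^{\epsilon}$, the order $\sqrt{\ell/n}$ in condition 3 is necessary for any method [14]. No irrepresentability condition is used.

### 1.4 Standard tools

**(PL)** *Prékopa–Leindler.* Let $0<s<1$. If nonnegative functions satisfy $f((1-s)x+sy)\ge f_0(x)^{1-s}f_1(y)^s$ for all $x,y$, then $\int f\ge(\int f_0)^{1-s}(\int f_1)^s$. Hence marginals of log-concave densities are log-concave. So is the measure of a norm ball as a function of its radius.

**(LS)** *Log-Sobolev inequality* (see [15]). If $\mu\propto e^{-V}$ on a convex set and $\nabla^2V\succeq\alpha\,\mathrm{Id}$, then
$$\mathrm{KL}(\mu'\|\mu)\le(2\alpha)^{-1}\mathbb E_{\mu'}|\nabla\log(d\mu'/d\mu)|^2.$$

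**(B)** *Borell's lemma.* A log-concave real variable $z$ with $\mathbb P(|z|\le2)\ge3/4$ satisfies $\mathbb Ez^4\le C$.

**(N)** *Nazarov's inequality* (see [16]). If a Gaussian vector $Z\in\mathbb R^J$ has variances at least $c$, then for all $y$ and $\eta>0$,
$$\mathbb P(Z\le y+\eta\mathbf 1)-\mathbb P(Z\le y)\le C\eta\sqrt{\log(2J)}.$$

The Hellinger distance $h$ satisfies $\mathrm{TV}\le h$ and $h^2\le\min(2\,\mathrm{TV},\mathrm{KL})$.

## 2. Preliminaries

Write $K=\Omega^{1/2}(I+X)\Omega^{1/2}$ with $X\in\mathcal L$, and define
$$\tilde S=\Omega^{1/2}S\Omega^{1/2},\qquad \zeta=P(\tilde S-I),\qquad W=P(I-\Omega^{1/2}\bar S\Omega^{1/2}),$$
$$\Phi(X)=P\big(I-(I+X)^{-1}\big)=X-P\big[X^2(I+X)^{-1}\big].$$
Then
$$W=-\frac nN\zeta+\frac1N\big(bI-P(\Omega^{1/2}\Psi\Omega^{1/2})\big).\tag{1}$$
The gradient of $-\log g$ in the variable $X$ is $\frac N2\xi$, where
$$\xi=\Phi(X)-W.$$
Thus the mode solves $\Phi(\hat X)=W$. Equivalently, $\hat K^{-1}$ and $\bar S$ agree on the diagonal and on $E$. In that case $\langle\bar S,K\rangle=\langle\hat K^{-1},K\rangle$ on $M_G$, so the posterior is proper.

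Bernstein's inequality gives, for symmetric $A$ with $\|A\|_F\le1$,
$$\mathbb P(|\langle A,\tilde S-I\rangle|>t)\le2e^{-cn\min(t,t^2)}.\tag{2}$$

The next lemma uses the fixed-point argument of [13].

**Lemma 4.** Let $\nu\ge\|\cdot\|$ be a norm on $\mathcal L$, and let $\Lambda_*\ge1$ satisfy
$$\nu(\Phi(X)-X)\le2\Lambda_*\nu(X)^2\qquad\text{whenever }\|X\|\le\tfrac12.\tag{3}$$
If $A\in\mathcal L$ and $\nu(A)\le1/(8\Lambda_*)$, then $\Phi(X)=A$ has exactly one solution with $I+X\succ0$. It satisfies $\nu(X)\le2\nu(A)$.

Condition (3) holds for $\nu=\|\cdot\|_4$ with $\Lambda_*=1$. It also holds for $\nu=\|\cdot\|_{2\lceil\ell\rceil}$ with $\Lambda_*=2\Lambda$.

*Proof.* The map $X\mapsto A+X-\Phi(X)$ preserves the ball $\nu(X)\le2\nu(A)$, so Brouwer's theorem gives a solution. It is unique because $\Phi$ is the gradient of the strictly convex function $\operatorname{tr}X-\log\det(I+X)$.

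For the first example,
$$\|P[X^2(I+X)^{-1}]\|_4\le2\|X^2\|_F=2\|X\|_4^2.$$
For the second, use $\|\cdot\|\le\|\cdot\|_{2\lceil\ell\rceil}\le2\|\cdot\|$. ∎

**Lemma 5.** Let $K_0$ have eigenvalues in $[1/\kappa',\kappa']$. Let $(A_a)$ be an orthonormal basis of $K_0^{-1/2}M_GK_0^{-1/2}$, and put $M=\sum_aA_a^2$. Then for $q\ge1$,
$$\|M\|_q\le\kappa'^4\Big(\sum_i(d_i+1)^q\Big)^{1/q}.$$

*Proof.* We have $M=\mathbb EZ^2$ for a standard Gaussian $Z$ on this space. Write $Z=K_0^{-1/2}BK_0^{-1/2}$. The Gaussian $B\in M_G$ has covariance at most $\kappa'^2\mathrm{Id}$. The expected square of a standard Gaussian on $M_G$ is $\operatorname{diag}(1+d_i/2)$. Therefore
$$M\preceq\kappa'^3K_0^{-1/2}\operatorname{diag}(1+d_i/2)K_0^{-1/2},$$
which gives the claim. ∎

**Lemma 6.** On any graph, if $\hat K$ exists, then under $\Pi_G$,
$$\mathbb E(N\bar SK)_{ii}=N+d_i+2,\qquad \frac{N\bar S_{ii}}{(K^{-1})_{ii}}\sim\chi^2_{N+2}.$$
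Likewise $\mathbb E(\Psi K)_{ii}=b+d_i+2$ under a $G$-Wishart prior with $b\ge0$ and $\Psi\succ0$.

*Proof.* Multiplying row and column $i$ by $t>0$ preserves $P_G$. This map has Jacobian $t^{d_i+2}$ and multiplies $\det(K)^{N/2}$ by $t^N$. Make this substitution in $\int g$ and differentiate at $t=1$ to get the first identity. The same argument applies to the prior.

Given all entries other than $K_{ii}$, the Schur complement $w=1/(K^{-1})_{ii}$ is a translate of $K_{ii}$. Its density is proportional to $w^{N/2}e^{-N\bar S_{ii}w/2}$ on $(0,\infty)$. ∎

## 3. Proof of Theorem 1

**Step 1: the mode.** Suppose $m\le c_0n$ for a small constant $c_0$. Apply (2) on a $1/2$-net of the unit sphere of $\mathcal L$, of size at most $5^m$. This gives $\|\zeta\|_F\le1/20$ with probability at least $1-2e^{-cn}$. By (1), $\|W\|_F\le1/8$. By Lemma 4, $\hat K$ and $\hat\Omega$ exist and have eigenvalues in $[1/(2\kappa),2\kappa]$. The rest of the proof is deterministic.

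**Step 2: upper bounds.** We prove these in Hellinger distance, using (LS) on a ball as in [2]. We may assume that $(\mathcal D+L_U^2)/n$ is below a small constant, since otherwise the bounds are trivial. Step 1 then applies, because $m\le\mathcal D$.

Put $\varepsilon=\sqrt{2/N}$ and $K=\hat K^{1/2}(I+\varepsilon Z)\hat K^{1/2}$. Here $Z$ ranges over $\hat K^{-1/2}M_G\hat K^{-1/2}$, whose orthogonal projection we call $\hat P$. The law $\gamma(\hat K,N)$ becomes the standard Gaussian $\gamma$. The posterior becomes $\mu_u\propto e^{-V-u}$, where
$$V(Z)=\varepsilon^{-2}\operatorname{tr}[\varepsilon Z-\log(I+\varepsilon Z)].$$
In (a), $u=0$. In (b) we take $\Psi=0$ and $u(Z)=U(K)$, which has Lipschitz constant at most $C\varepsilon L_U\le1$.

On the ball $\mathsf B=\{\varepsilon\|Z\|_F\le1/2\}$ we have $\nabla^2V\succeq\frac49\mathrm{Id}$, so $V\ge\frac29\|Z\|_F^2$ there. For $\varepsilon\|Z\|_F\ge1/3$, convexity then gives
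$$V(Z)-V(Z/2)\ge\tfrac12V(Z)\ge\frac{\|Z\|_F}{27\varepsilon}.$$
Hence $(V+u)(Z)\ge(V+u)(Z/2)+cn$ for such $Z$. Integrating and rescaling,
$$\mu_u(\varepsilon\|Z\|_F>1/3)\le2^me^{-cn}\le e^{-c'n}.\tag{4}$$
The same bound holds for $\mu_0$ and $\gamma$.

A superscript $\mathsf B$ denotes conditioning on $\mathsf B$. We have
$$\nabla V-Z=-\varepsilon\hat P[Z^2(I+\varepsilon Z)^{-1}].$$
So (LS), Wick's formula and Lemma 5 give
$$\mathrm{KL}(\gamma^{\mathsf B}\|\mu_0^{\mathsf B})\le C\varepsilon^2\,\mathbb E_\gamma\operatorname{tr}Z^4\le3C\varepsilon^2\operatorname{tr}M^2\le C'\mathcal D/n.$$
Also by (LS), $\mathrm{KL}(\mu_u^{\mathsf B}\|\mu_0^{\mathsf B})\le CL_U^2/n$. Together with (4),
$$h(\mu_u,\gamma)\le C(\sqrt{\mathcal D}+L_U)/\sqrt n.\tag{5}$$
This is the upper bound in (a).

In (b), $\hat K=(N/n)\hat\Omega$. The Gaussians $\gamma(\hat K,N)$ and $\gamma(\hat\Omega,n)$ have proportional covariances, and their KL divergence is at most $C(p/n+m/n^2)$. This proves (b).

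For (c), substitute $I+\varepsilon Z'=(I+\varepsilon Z)^{-1}$. The density of $Z'$ is proportional to $e^{-V'-u'}$, where
$$V'=\varepsilon^{-2}\operatorname{tr}\big[(I+\varepsilon Z')^{-1}-I+\log(I+\varepsilon Z')\big],\qquad u'=u(Z)+(p+1)\log\det(I+\varepsilon Z').$$
By (4), $Z'\in\mathsf B$ except with probability $e^{-c'n}$. On $\mathsf B$:

- $V'$ is $\frac4{27}$-strongly convex, since the underlying scalar function has second derivative $(1-x)/(1+x)^3$;
- $\|\nabla V'-Z'\|_F\le6\varepsilon\|Z'^2\|_F$;
- $u'$ is $C\varepsilon(L_U+p^{3/2})$-Lipschitz.

Since $\mathcal D=p^3$, the same two applications of (LS) bound the distance to $\gamma(nS/N,N)$. This Gaussian is compared with $\gamma(S,n)$ as before.

**Step 3: the lower bound.** We may assume that $\hat K$ exists. Put $\eta=\min\{1,\sqrt{\mathcal D/n}\}$. For $A=\operatorname{diag}(w_i)$, let $\sigma=\|\hat K^{1/2}A\hat K^{-1/2}\|_F$ and
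$$z=\frac1{\varepsilon\sigma}\sum_iw_i\big((\bar SK)_{ii}-1\big)=\frac1\sigma\operatorname{tr}(\hat K^{1/2}A\hat K^{-1/2}Z).$$
Under $\gamma$, $z$ is centered normal with variance at most $1$. By Lemma 6, its mean under $\mu_0$ is exactly
$$s=\frac{\sum_iw_i(d_i+2)}{\sigma\sqrt{2N}}.$$
If $m\le c_0n$, take $w_i=d_i+2$. Step 1 gives $s\ge c\sqrt{\mathcal D/n}$. If $m>c_0n$, take $A=I$. Then $\sigma=\sqrt p$ whatever $\hat K$ is, and $s=2m/\sqrt{2Np}\ge c$. In both cases $s\ge c\eta$, and (5) gives $h(\mu_0,\gamma)\le C\eta$.

We are done unless $\mathrm{TV}(\mu_0,\gamma)\le1/10$. In that case (B) gives $\mathbb E_{\mu_0}z^4\le C$. For any $R>0$, Cauchy–Schwarz gives
$$c\eta\le\int|z|\,|d\mu_0-d\gamma|\le2R\,\mathrm{TV}+h\Big(2\int_{|z|>R}z^2\,d(\mu_0+\gamma)\Big)^{1/2}\le2R\,\mathrm{TV}+\frac{C\eta}R.$$
Taking $R$ to be a large constant yields $\mathrm{TV}\ge c'\eta$. ∎

## 4. Localizing the posterior when $p\gg n$

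When $m\gg n$, the posterior does not concentrate on a small Frobenius ball. We localize the score $\xi$ instead, and then invert $\Phi$.

### 4.1 Stein kernels

A random positive semidefinite bilinear form $\tau$ on $\mathcal L$ is a *Stein kernel* for a random element $x\in\mathcal L$ if
$$\mathbb E[\langle A,x\rangle f(x)]=\mathbb E\,\tau(A,\nabla f(x))$$
for all $A\in\mathcal L$ and all bounded $C^1$ functions $f$ with bounded gradient. Both $\zeta$ under sampling and $\xi$ under the posterior have such kernels:
$$\tau_\zeta(A,B)=\frac2n\operatorname{tr}(A\tilde SB),\qquad \tau_\xi(A,B)=\frac2N\operatorname{tr}\big(A(I+X)^{-1}B(I+X)^{-1}\big).\tag{6}$$
The first formula is Gaussian integration by parts in the vectors $\Omega^{1/2}Y_i$. The second is integration by parts in $X$, as in Fathi's moment-map construction [17]. There is no boundary term, because $g(K)(1+\|K^{-1}\|^2)$ vanishes at the boundary for $N>4$ and decays exponentially at infinity. In particular $\mathbb E_\Pi\xi=0$.

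Both kernels satisfy $\tau(A,A)\le T\|A\|_F^2/n$, with
$$T_\zeta=2\kappa^3\max_i\|S^{(i)}\|,\qquad T_\xi=4\|(I+X)^{-1}\|^2.$$
Here $S^{(i)}$ is the principal submatrix of $S$ on $i$ and its neighbors. For $T_\zeta$, write $A=\Sigma^{1/2}B\Sigma^{1/2}$ with $B\in M_G$. Then $\operatorname{tr}(A\tilde SA)\le\kappa\operatorname{tr}(BSB)$, and column $i$ of $B$ is supported on $i$ and its neighbors.

Call a norm $\nu$ on $\mathcal L$ *$v$-smooth* if it is $C^2$ away from $0$, satisfies $\nu\le\|\cdot\|_F$, and has $\nu\Delta\nu\le v$. Here $\Delta$ is the Laplacian on $\mathcal L$.

**Lemma 7.** Let $x$ have a Stein kernel bounded by $T/n$ as above. Let $\nu$ be $v$-smooth and let $s\ge4$. If $\chi:[0,\infty)\to[0,1]$ is $C^1$, nonincreasing and compactly supported, then
$$\mathbb E[\chi(\nu(x))\nu(x)^s]\le\Big(\frac{v+s}n\Big)^{s/2}\mathbb E[\chi(\nu(x))T^{s/2}].$$
The same holds with $\chi\equiv1$.

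*Proof.* Apply the Stein identity to each coordinate of the vector field $\chi(\nu)\nu^{s-1}\nabla\nu$, and sum. We have $\langle x,\nabla\nu\rangle=\nu$, $|\nabla\nu|\le1$ and $\nabla^2\nu\succeq0$. The term containing $\chi'$ is nonpositive. Therefore
$$\mathbb E[\chi\nu^s]\le\frac{v+s}n\,\mathbb E[\chi T\nu^{s-2}].$$
Hölder's inequality gives the claim. The case $\chi\equiv1$ follows by monotone convergence. ∎

**Lemma 8.** Let $q=\lceil\ell\rceil$.

(i) $\|\cdot\|_4$ is $C\sqrt{\mathcal D}$-smooth.

(ii) $\|\cdot\|_{2q}$ is $Cd\ell$-smooth.

(iii) $X\mapsto\kappa^{-1}\big(\sum_{i,j}(\Omega^{1/2}X\Omega^{1/2})_{ij}^{2q}\big)^{1/(2q)}$ is $C\ell$-smooth.

*Proof.* For an integer $k\ge2$, diagonalizing $X$ and using the weighted AM–GM inequality gives
$$\operatorname{tr}(AX^jAX^{2k-2-j})\le\operatorname{tr}(A^2X^{2k-2}),\qquad 0\le j\le 2k-2.$$
This is the usual step in the noncommutative Khintchine inequality. With $M$ as in Lemma 5 for $K_0=\Omega$, it yields
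$$\Delta\operatorname{tr}X^{2k}\le2k(2k-1)\operatorname{tr}(MX^{2k-2})\le2k(2k-1)\|M\|_k\|X\|_{2k}^{2k-2}.$$
Since $\Delta\nu^{2k}\ge2k\nu^{2k-1}\Delta\nu$, the norm $\|\cdot\|_{2k}$ is $(2k-1)\|M\|_k$-smooth. Lemma 5 now gives (i) and (ii).

In (iii), $\nu^{2q}$ is a sum of $2q$-th powers of $p^2$ linear forms of norm at most $1$. The same calculation gives $\nu\Delta\nu\le(2q-1)p^{2/q}\le C\ell$. ∎

### 4.2 Localization

**Proposition 9.** Assume (H). With probability tending to one, $\hat K$ exists and the following hold.

(a) There is a set $\mathcal E$ with $\Pi_G(\mathcal E^c)\le C(np)^{-10}$ on which
$$\|X\|^2+\|X+\zeta-\xi\|\le C\Theta/n.$$
Also $\|\hat X+\zeta\|\le C\Theta/n$, and
$$\mathbb E_\Pi\big[(1+\operatorname{tr}(I+X)^{-1})^4\,\mathbf 1_{\mathcal E^c}\big]\le C/n.\tag{7}$$

(b) For all $t\ge C$, with posterior probability at least $1-Ct^{-4}-C/n$,
$$\|K-\Omega\|\le t\sqrt{d\ell/n},\qquad\|K-\Omega\|_{\max}\le t\sqrt{\ell/n}.$$

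(c) $\|\mathbb E_\Pi K^{-1}-\bar S\|_{\max}\le C\sqrt{\ell/n}$ and $\max_i\bar S_{ii}\le C$.

Part (c) includes the entries at non-edges, which is what graph selection requires.

*Proof.* Choose the norm according to which term attains the minimum defining $\Theta$:
$$(\nu,\Lambda_*,v)=(\|\cdot\|_4,\ 1,\ \sqrt{\mathcal D}+\ell)\qquad\text{or}\qquad(\|\cdot\|_{2\lceil\ell\rceil},\ 2\Lambda,\ d\ell).$$
In both cases (3) holds, $\nu$ is $Cv$-smooth, $v\ge\ell$, and $\Theta\le\Lambda_*v\le2\Theta$.

Let $\delta=C_1\sqrt{v/n}$ for a large constant $C_1$. By (H),
$$\Lambda_*^2\delta^2\le C\Theta^2/(n\ell)\to0.$$
Condition (H) also gives $d\ell=o(n)$. This is immediate in the second case. In the first, it follows from $\max(p,d^2)\le\mathcal D=o(n\ell)$.

*The data.* A standard Gaussian $n\times d$ matrix has norm at most $\sqrt n+\sqrt d+t$ with probability at least $1-e^{-t^2/2}$. Hence $\mathbb ET_\zeta^{s/2}\le C^s$ for $s=25\ell$. By Lemmas 7 and 8 and Markov's inequality, with probability tending to one,
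$$\nu(\zeta)\le\delta/2,\qquad\|\zeta\|\le C\sqrt{d\ell/n}.\tag{8}$$
By (2) and a union bound, we may also assume
$$\|S-\Sigma\|_{\max}+\|\Sigma^{1/2}\zeta\Sigma^{1/2}\|_{\max}+\|\Omega^{1/2}\zeta\Omega^{1/2}\|_{\max}\le C\sqrt{\ell/n}.\tag{9}$$
Fix such data. By (1), $\nu(W+\zeta)$ is at most $C\sqrt p/n$ in the first case and $C\Lambda/n$ in the second. In either case
$$\nu(W+\zeta)\le C\Theta/n=o(\delta).\tag{10}$$
Thus $\nu(W)\le\delta$. Lemma 4 gives a mode with $\nu(\hat X)\le2\delta$. Then (3) and (10) give $\|\hat X+\zeta\|\le C\Theta/n$.

*A local estimate.* Put $r=1/(40\Lambda_*)$, so that $\delta\le r/8$ for large $n$. Since $\Phi(X)=W+\xi$, Lemma 4 and (3) give three implications:
$$\nu(\xi)\le4r\ \Rightarrow\ \|X\|\le\tfrac14,\qquad \nu(\xi)\le\delta\ \Rightarrow\ \nu(X)\le4\delta,\qquad \nu(X)\le r\ \Rightarrow\ \nu(\xi)\le3r.$$
Choose $\chi$ equal to $1$ on $[0,3r]$ and to $0$ on $[4r,\infty)$. By the first implication, $T_\xi\le C$ wherever $\chi(\nu(\xi))>0$. Lemma 7 with $s=25\ell$ therefore gives, for $C_1$ large enough,
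$$\mathbb E_\Pi[\chi\,\mathbf 1\{\nu(\xi)>\delta\}]\le\eta\,\mathbb E_\Pi\chi,\qquad\eta=(np)^{-25}.$$
Let $\psi(t)=\Pi_G(\nu(X)\le t)$. The other two implications yield
$$\psi(4\delta)\ge(1-\eta)\,\mathbb E_\Pi\chi\ge(1-\eta)\psi(r).$$

*From local to global.* The function $\psi$ is positive and log-concave on $(0,\infty)$, and $r-4\delta\ge r/2$. Hence for every $R\ge r$,
$$\psi(4\delta)\ge(1-\eta)^{2R/r}\psi(R).$$
Since $\hat K$ is well conditioned, $\nu(X)\le p+C\langle\hat K^{-1},K\rangle=p+C\langle\bar S,K\rangle$. By Lemma 6, $\mathbb E_\Pi\nu(X)\le Cp^2$. Take $R=(np)^{12}$, and note that $\Lambda\le\sqrt p$. We obtain
$$\psi(4\delta)\ge1-C(np)^{-10}.$$

Set $\mathcal E=\{\nu(X)\le4\delta\}$. The bounds on $\mathcal E$ follow from (3) and (10). The chi-square law in Lemma 6 gives $\mathbb E_\Pi(\operatorname{tr}(I+X)^{-1})^8\le Cp^8$. Cauchy–Schwarz then gives (7). This proves (a).

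*Proof of (b).* By (a), $\mathbb E_\Pi T_\xi^2\le C$. Lemmas 7 and 8 with $s=4$ and $\chi\equiv1$ give
$$\mathbb E_\Pi\|\xi\|^4\le C(d\ell/n)^2,\qquad\mathbb E_\Pi\|\Omega^{1/2}\xi\Omega^{1/2}\|_{\max}^4\le C(\ell/n)^2.$$
Combine Markov's inequality with (a), (8), (9) and $\Theta/n=o(\sqrt{\ell/n})$.

*Proof of (c).* Since $I,X\in\mathcal L$,
$$(I+X)^{-1}-I+W+\xi=(\mathrm{Id}-P)(I+X)^{-1}=(\mathrm{Id}-P)[X^2(I+X)^{-1}].$$
On $\mathcal E$ this matrix has norm at most $C\Theta/n$. Everywhere its norm is at most $\operatorname{tr}(I+X)^{-1}$. Take expectations, using $\mathbb E_\Pi\xi=0$, (7) and (10). This gives
$$\|\mathbb E_\Pi K^{-1}-\Sigma-\Sigma^{1/2}\zeta\Sigma^{1/2}\|\le C\Theta/n.$$
Now apply (9), which also gives $\|\bar S-S\|_{\max}\le C/n$. ∎

Theorem 2(a) follows from Proposition 9(b).

## 5. Proof of Theorem 3

Let $I_G$ be the prior normalizing constant and let $J_G=\int_{M_G}g$. Then
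$$\Pi(G\mid Y)\propto\pi(G)J_G/I_G.$$
Theorem 1 shows that the posteriors involved need not be close to their Laplace approximations. We therefore bound the ratios of these constants directly.

### 5.1 Comparing integrals over parallel slices

For $K_0,K_1\succ0$, define the Bregman divergence
$$\mathrm{Br}(K_1,K_0)=\operatorname{tr}(K_0^{-1}K_1)-\log\det(K_0^{-1}K_1)-p\ \ge0.$$

The next lemma is the key step. Its proof differentiates (PL) at an endpoint, a device of Bobkov and Ledoux [15].

**Lemma 10.** Suppose $\bar S\succ0$. Let $R$ be symmetric, let $\mathcal A\subset P_{G_0}$ be compact and nonempty, and let $\mathcal B$ be a nonempty measurable set of positive definite matrices in $R+M_{G_0}$. Put
$$\omega=\inf\{\mathrm{Br}(K_1,K_0):K_0\in\mathcal A,\ K_1\in\mathcal B\}.$$
Then
$$\int_{\mathcal B}g\le J_{G_0}\exp\Big\{\frac N2\Big[\langle\mathbb E_{\Pi_{G_0}}K^{-1}-\bar S,\,R\rangle-\omega\,\Pi_{G_0}(\mathcal A)\Big]\Big\}.$$

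*Proof.* By monotone convergence we may assume that $\mathcal B$ is bounded. Let $x_i>-1$ be the eigenvalues of $K_0^{-1}K_1-I$. For $0<s\le1/2$,
$$\log\frac{g((1-s)K_0+sK_1)}{g(K_0)^{1-s}g(K_1)^s}=\frac N2\sum_i\big[\log(1+sx_i)-s\log(1+x_i)\big].$$
This quantity is always nonnegative. Since $\log(1+y)\ge y-y^2$ for $y\ge-1/2$, on $\mathcal A\times\mathcal B$ it is at least
$$\omega_s=\tfrac N2(s\omega-s^2C_{\mathcal A,\mathcal B}),$$
where $C_{\mathcal A,\mathcal B}<\infty$ does not depend on $s$.

Apply (PL) on $M_{G_0}$ to
$$f(K)=g(K+sR),\qquad f_0(K)=g(K)e^{\omega_s\mathbf 1_{\mathcal A}(K)/(1-s)},\qquad f_1(K)=(g\mathbf 1_{\mathcal B})(K+R).$$
By Jensen's inequality, $\int f_0\ge J_{G_0}\exp\{\omega_s\Pi_{G_0}(\mathcal A)/(1-s)\}$. With $\phi(s)=\int_{M_{G_0}}g(K+sR)\,dK$, we obtain
$$\log\frac{\phi(s)}{\phi(0)}\ge\omega_s\,\Pi_{G_0}(\mathcal A)+s\log\frac{\int_{\mathcal B}g}{J_{G_0}}.$$
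The function $g$ is $C^1$ on all symmetric matrices, with exponentially decaying gradient. Hence
$$(\log\phi)'(0)=\tfrac N2\langle\mathbb E_{\Pi_{G_0}}K^{-1}-\bar S,R\rangle.$$
Divide by $s$ and let $s\downarrow0$. ∎

**Lemma 11.** If $\|K_0\|\le2\kappa$ and $A$ is symmetric with $\|A\|\le1/(4\kappa)$, then for every $K_1\succ0$,
$$\mathrm{Br}(K_1,K_0)\ge\langle A,K_1-K_0\rangle-4\kappa^2\|A\|_F^2.$$

*Proof.* Let $\tilde A=K_0^{1/2}AK_0^{1/2}$, so that $\|\tilde A\|\le1/2$. The function $K_1\mapsto\mathrm{Br}(K_1,K_0)-\langle A,K_1-K_0\rangle$ is minimized at $K_1=(K_0^{-1}-A)^{-1}$. Its minimum is
$$\operatorname{tr}\tilde A+\log\det(I-\tilde A)\ge-\|\tilde A\|_F^2.\qquad∎$$

### 5.2 Adding edges

Let $Q$ be a set of $j$ non-edges of $G$, and let $\eta>0$. For $K\in P_G$ and $w\in[-\eta,\eta]^Q$, add to $K$, for each $e\in Q$, the positive semidefinite block
$$\begin{pmatrix}\eta&w_e\\w_e&\eta\end{pmatrix}$$
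on the endpoints of $e$. Call the result $K'$.

The map $(K,w)\mapsto K'$ is a translation in the entry coordinates of $M_{G\cup Q}$. It does not decrease the determinant, and it increases $\langle\bar S,K\rangle$ by at most $4\eta j\max_i\bar S_{ii}$. Taking $\eta=1/N$, we find that if $\max_i\bar S_{ii}\le C$, then
$$J_G\le(CN)^j\int_{M_{G\cup Q}}g(K)\,\mathbf 1\{|K_e|\le1/N\text{ for all }e\in Q\}\,dK.\tag{11}$$

**Lemma 12.** For the prior of Theorem 3, every graph $G$ and every non-edge $e$,
$$c\le I_{G+e}/I_G\le Cp.$$

*Proof.* For the lower bound, apply the construction above to the prior density with $\eta=1$. This uses $b\ge0$.

For the upper bound, note that $I_G/I_{G+e}$ is the density at $0$ of $K_e$ under the prior on $G+e$. This density is log-concave. It is also even: because $\Psi$ is diagonal, changing the sign of a row and the matching column preserves the prior. Its maximum is therefore at $0$, and is at least $1/(4\mathbb E|K_e|)$. For $e=\{i,i'\}$, Lemma 6 gives
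$$\mathbb E|K_e|\le\tfrac12\mathbb E(K_{ii}+K_{i'i'})\le Cp.\qquad∎$$

### 5.3 The Bayes factors

Apply Proposition 9 to $G_0$. There is $\lambda=C_2\sqrt{\ell/n}$, with $C_2\ge1$ depending only on $\kappa$, such that with probability tending to one
$$\|\mathbb E_{\Pi_{G_0}}K^{-1}-\bar S\|_{\max}\le\lambda,\qquad\max_i\bar S_{ii}\le C,\qquad\Pi_{G_0}(\mathcal A)\ge\tfrac12,$$
where
$$\mathcal A=\{K\in M_{G_0}:\|K-\Omega\|\le1/(2\kappa),\ \|K-\Omega\|_{\max}\le\lambda\}.$$
This single event will control all competing graphs.

Let $G$ be in the support of $\pi$. Put $F=G\setminus G_0$ and $Q=G_0\setminus G$, with $k=|F|$ and $j=|Q|$. For $t\in\mathbb R^F$, let $R_t$ be the symmetric matrix with entries $t$ on $F$ and zeros elsewhere. Define
$$\mathcal B_t=\{K\in R_t+M_{G_0}:K\succ0,\ |K_e|\le1/N\text{ for all }e\in Q\}.$$
Since $G\cup Q=G_0\cup F$, inequality (11) reads
$$J_G\le(CN)^j\int_{\mathbb R^F}\Big(\int_{\mathcal B_t}g\Big)dt.\tag{12}$$

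Define a symmetric matrix $A$ by
$$A_e=4\lambda\operatorname{sign}(t_e)\quad(e\in F),\qquad A_e=-4\lambda\operatorname{sign}(\Omega_e)\quad(e\in Q),$$
with all other entries zero. If $c_*$ is small enough, then
$$\|A\|\le4\lambda(\rho(G)+\rho(G_0))\le\frac1{4\kappa},\qquad\|A\|_F^2\le32\lambda^2(k+j).$$
If $C_*$ is large enough, then $\beta-\lambda-1/N\ge\beta/4$. Write $|t|_1=\sum_e|t_e|$. For $K_0\in\mathcal A$ and $K_1\in\mathcal B_t$, Lemma 11 gives
$$\mathrm{Br}(K_1,K_0)\ge8\lambda|t|_1+2\lambda\beta j-128\kappa^2\lambda^2(k+j).$$
Also $\langle\mathbb E_{\Pi_{G_0}}K^{-1}-\bar S,R_t\rangle\le2\lambda|t|_1$. Since $\omega\ge0$ and $\Pi_{G_0}(\mathcal A)\ge1/2$, Lemma 10 yields
$$\int_{\mathcal B_t}g\le J_{G_0}\exp\big\{-N\lambda|t|_1-\tfrac12N\lambda\beta j+32\kappa^2N\lambda^2(k+j)\big\}.$$

Insert this into (12). The integral over $t$ contributes $(2/(N\lambda))^k\le1$. Lemma 12, applied through $G\cup G_0$, gives $I_{G_0}/I_G\le C^k(Cp)^j$. Therefore
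$$\frac{J_G/I_G}{J_{G_0}/I_{G_0}}\le\exp\big\{C\ell(k+j)-c\beta\sqrt{n\ell}\,j\big\}.$$

By conditions 2 and 3, with $C_*$ large,
$$\frac{\Pi(G\mid Y)}{\Pi(G_0\mid Y)}\le(np)^{-3(k+j)}.$$
A graph is determined by its symmetric difference with $G_0$, so
$$\Pi(G\ne G_0\mid Y)\le(1+(np)^{-3})^{p^2}-1\le2n^{-3}.$$
On this event the most probable graph is $G_0$, and the hierarchical posterior is within $2n^{-3}$ of $\Pi_{G_0}$ in total variation. The remaining assertions follow. ∎

## 6. Proof of Theorem 2(b)

We use the following standard comparison (see [16, 18]), and include its short proof.

**Lemma 13.** Let $x\in\mathbb R^J$ have a Stein kernel matrix $\tau$. Let $Z\sim N(0,H)$ with $\min_iH_{ii}\ge c$, and put $\epsilon=\mathbb E\|\tau-H\|_{\max}$. Then, over rectangles $R$,
$$\sup_R|\mathbb P(x\in R)-\mathbb P(Z\in R)|\le C\big(\epsilon\log^2(2J)\big)^{1/3}.$$

*Proof.* By passing to $(x,-x)$, it suffices to treat orthants $\{x\le y\}$. Take $Z$ independent of $(x,\tau)$. Differentiating along $\sqrt t\,x+\sqrt{1-t}\,Z$ and using both Stein identities gives
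$$|\mathbb Ef(x)-\mathbb Ef(Z)|\le\frac\epsilon2\sup\sum_{i,j}|\partial_{ij}f|.$$
Fix $\eta>0$ and put $\theta=\log(2J)/\eta$. Let $f_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Take
$$f(x)=f_0\Big((\theta\eta)^{-1}\log\sum_ie^{\theta(x_i-y_i)}\Big).$$
Then $\mathbf 1\{x\le y\}\le f\le\mathbf 1\{x\le y+2\eta\mathbf 1\}$ and $\sum_{i,j}|\partial_{ij}f|\le C\eta^{-2}\log(2J)$. By (N), the discrepancy on orthants is at most
$$C\epsilon\eta^{-2}\log(2J)+C\eta\sqrt{\log(2J)}.$$
Optimize over $\eta$. ∎

For a free entry $e=(i,j)$, let $E_e=(e_ie_j^\top+e_je_i^\top)/2$ and $B_e=P(\Omega^{1/2}E_e\Omega^{1/2})$. Then
$$(\Omega^{1/2}X\Omega^{1/2})_e=\langle B_e,X\rangle\qquad(X\in\mathcal L).$$
Clearly $\|B_e\|_F\le\kappa$. Pairing $B_e$ with $\Sigma^{1/2}E_e\Sigma^{1/2}\in\mathcal L$ shows that $\|B_e\|_F\ge c$. The entries of $\mathsf Z$ have covariance $H_{ef}=2\langle B_e,B_f\rangle$.

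By Proposition 9(a), uniformly in $e$,
$$\sqrt n(K-\hat K)_e=\sqrt n\langle B_e,\xi\rangle+O(\Theta/\sqrt n)\quad\text{on }\mathcal E,$$
$$\sqrt n(\hat K-\Omega)_e=-\sqrt n\langle B_e,\zeta\rangle+O(\Theta/\sqrt n).$$

By (6), the first leading term has Stein kernel $n\tau_\xi(B_e,B_f)$. Proposition 9(a), including (7), shows that its discrepancy from $H$ is $\epsilon\le C\sqrt{\Theta/n}$. The second leading term has kernel $2\operatorname{tr}(B_e\tilde SB_f)$. By (2) and a union bound, its discrepancy is $\epsilon\le C\sqrt{\ell/n}$.

Since $\ell\le\Theta$, in both cases
$$\epsilon^2\ell^4\le C\Theta^2\ell^3/n\to0.$$
Lemma 13 therefore applies to both leading terms. By (N), the remainders change rectangle probabilities by at most $C\Theta\sqrt{\ell/n}+o(1)=o(1)$. This proves the two approximations.

The law of $\|\mathsf Z\|_{\max}$ is continuous. For any small fixed $\eta>0$, the first approximation places $\sqrt n\,\hat r$ between its $(1-\alpha-\eta)$- and $(1-\alpha+\eta)$-quantiles, with probability tending to one. The second approximation then gives the coverage statement. ∎

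## 7. Bounds on $\Lambda$

Let $\Gamma:M_G\to M_G$ be the map $B\mapsto(\Sigma B\Sigma)_G$, where the subscript sets the entries at non-edges to zero. Let $\kappa_\Gamma$ be the norm of $\Gamma^{-1}$ with respect to $\|\cdot\|_{\max}$. This is the stability constant used for the graphical lasso in [13].

**Proposition 14.**

(i) $\Lambda$ is at most the square root of the size of the largest connected component. For the complete graph, $\Lambda=1$.

(ii) $\Lambda\le\kappa^2d\,\kappa_\Gamma$.

(iii) If $G$ is decomposable, then $\Lambda\le2\kappa^4d$.

(iv) If every ball of radius $r\ge1$ has at most $a r^a$ vertices, then $\Lambda\le C(\kappa,a)$.

*Proof.* (i) The matrix $\Sigma$ is block diagonal over the components. On each block, $P$ contracts the Frobenius norm. For the complete graph, $P=\mathrm{Id}$.

(ii) Use the formula
$$PA=\Sigma^{1/2}\,\Gamma^{-1}\big[(\Sigma^{1/2}A\Sigma^{1/2})_G\big]\,\Sigma^{1/2}\tag{13}$$
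and the bound $\|B\|\le d\|B\|_{\max}$ on $M_G$.

(iii) Take a perfect elimination ordering. Let $N_v$ be the set of later neighbors of $v$, and let $C_v=N_v\cup\{v\}$. These sets are cliques. The usual factorization [19] gives, for every $\Omega\in P_G$,
$$\Omega=\sum_v\big([\Sigma_{C_v}^{-1}]^0-[\Sigma_{N_v}^{-1}]^0\big),$$
where $[\cdot]^0$ pads with zeros. Differentiating,
$$\Gamma^{-1}(A_G)=\sum_v\big([\Sigma_{C_v}^{-1}A_{C_v}\Sigma_{C_v}^{-1}]^0-[\Sigma_{N_v}^{-1}A_{N_v}\Sigma_{N_v}^{-1}]^0\big).$$
Each vertex lies in at most $d$ of the sets $C_v$. The sum therefore has norm at most $2\kappa^2d\|A\|$. Now apply (13).

(iv) We use the Combes–Thomas conjugation argument, and may assume that $G$ is connected. The series $\Sigma=\kappa^{-1}\sum_{k\ge0}(I-\Omega/\kappa)^k$ gives $|\Sigma_{ij}|\le Ce^{-c\operatorname{dist}(i,j)}$.

Extend $\Gamma$ to the matrix $(\Sigma_{ik}\Sigma_{jl})$ indexed by ordered pairs $(i,j)$ at distance at most one. Its spectrum lies in $[\kappa^{-2},\kappa^2]$. Fix $i_0$, and conjugate $\Gamma$ by the diagonal weights $e^{\theta\operatorname{dist}(i,i_0)}$. By the Schur test, this changes $\Gamma$ in operator norm by at most
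$$C(\kappa,a)\sum_{r\ge1}r^ae^{-cr}(e^{\theta r}-1).$$
For small $\theta=\theta(\kappa,a)>0$, this is at most $\kappa^{-2}/2$. The conjugated matrix then has an inverse of norm at most $2\kappa^2$. Taking $i_0=k$ gives
$$|(\Gamma^{-1})_{(i,j),(k,l)}|\le2\kappa^2e^{-\theta\operatorname{dist}(i,k)}.$$
Summing over $(k,l)$ bounds $\kappa_\Gamma$. Since $d\le a$, part (ii) finishes the proof. ∎

By (i), condition (H) also holds for every graph with $(1+|E|)^3\ell=o(n)$. This is the range of graph sizes treated for decomposable graphs in [7]. That paper uses a data-dependent scale matrix and partial-correlation conditions, so its other hypotheses differ from ours.

## 8. Scope

The lower bound in Theorem 1 concerns the BvM Gaussian centered at the mode. It does not rule out a bias-corrected Gaussian under a weaker condition.

The constants in Theorem 3 depend on $\kappa$. A prior that does not use $\kappa$ is obtained by letting $a\to\infty$ slowly and taking a cap of order $o(\sqrt{n/\ell})$. The cost is the same slowly growing factor in condition 3.

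For arbitrary bounded-degree graphs, (H) always holds when $p=o(n\log n)$. For larger $p$ we need a bound on $\Lambda$, and we do not know whether it can be removed.
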